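\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

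\begin{document}

\title{Existence and completeness for periodic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherkis and Kapustin predicted that the four-dimensional moduli spaces of monopoles on $\R^2\times\Sph^1$ with Dirac singularities are gravitational instantons of quadratic volume growth. Foscolo constructed periodic monopoles by gluing, when the mass is large or the singularities are few.

We decide exactly when irreducible periodic monopoles exist, with no restriction on the parameters. In fact the map which sends a monopole to its spectral curve is proper and surjective, with connected fibres. In the absence of reducible solutions we deduce that the $L^2$--metric is complete in every charge. We then prove the prediction of Cherkis and Kapustin: the charge $2$ moduli space with $n$ singularities is a gravitational instanton, of type ALG$^*_{4-n}$ if $n\le3$ and ALG if $n=4$.
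\end{abstract}

\maketitle

\section{Introduction}

A \emph{monopole} on an oriented Riemannian $3$--manifold is a connection $A$ and a section $\Phi$ of the adjoint bundle which solve the \emph{Bogomolny equation}
\begin{equation}\label{eq:Bog}
\ast F_A=d_A\Phi .
\end{equation}
Monopoles on $X=\R^2\times\Sph^1$, with Dirac singularities at a finite set $S=\{p_1,\dots,p_n\}$, are called \emph{periodic}. They were first studied by Cherkis and Kapustin \cite{CK1,CK2,CK3}. For structure group $SO(3)$ the boundary conditions depend on $S$, a charge $k\ge1$ with $n\le 2k$, a mass $v\in\R$, a holonomy parameter $b$ and a centre $q\in X$. It is part of their definition that $v>0$ when $n=2k$. We write $\M_{n,k}$ for the moduli space.

Cherkis and Kapustin argued on physical grounds that $\M_{n,2}$ is a \emph{gravitational instanton}, that is, a complete non-compact hyperk\"ahler $4$--manifold with curvature in $L^2$, and that its volume growth is quadratic. Foscolo \cite{F1} proved that $\M_{n,k}$ is empty or a hyperk\"ahler manifold of dimension $4(k-1)$, provided it contains no reducible solution. In \cite{F2} he constructed irreducible monopoles for generic parameters when $v$ is sufficiently large or $n<2(k-1)$. The gluing method needs well localised constituents, and it describes only a part of the moduli space.

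The trace of the transport of $\nabla_t-i\Phi$ around the circle factor is a polynomial $P$ of degree $k$ on $\R^2=\C$. Its two leading coefficients are fixed by the boundary conditions, so it lies in an affine space $\B\simeq\C^{k-1}$. Our main result is the following.

\begin{thm}\label{thm:Main}
Let $k\ge1$ and $0\le n\le2k$, and let $S,v,b,q$ be arbitrary, with $v>0$ if $n=2k$.
\begin{itemize}
\item[(i)] The map $P\colon\M_{n,k}\to\B$ is proper and surjective and has connected fibres. In particular $\M_{n,k}$ is non-empty and connected. The space $\M_{n,1}$ is a single point.
\item[(ii)] $\M_{n,k}$ contains an irreducible monopole if and only if $k\ge2$ or $q\notin S$.
\end{itemize}
Suppose now that there are no reducible solutions; equivalently, $q$ is not the sum of $k$ distinct points of $S$.
\begin{itemize}
\item[(iii)] The $L^2$--metric on $\M_{n,k}$ is complete.
\item[(iv)] $\M_{n,2}$ is a gravitational instanton. It is of type ALG$^*_{4-n}$ if $n\le3$, and of type ALG with cone angle $\pi$ if $n=4$.
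\end{itemize}
\end{thm}

The closest later work is Mochizuki's classification of periodic monopoles by polystable parabolic difference modules \cite{M2}; see also Harland \cite{Har} for $n=0$ and Charbonneau--Hurtubise \cite{CH} for the product of a circle with a compact surface. This classification reduces the existence of individual solutions to algebra, and we use the analytic existence theorem behind it \cite{M1}. What Theorem \ref{thm:Main} adds is control of the moduli space as a whole, with its topology and its metric.

Much is known about the Hitchin moduli spaces which correspond to $\M_{n,2}$ under the Nahm transform of \cite{CK1,CK2}. Completeness in the unramified case is due to Biquard--Boalch \cite{BB}, and the ends are described by Fredrickson--Mazzeo--Swoboda--Weiss \cite{FMSW}, Chen--Li \cite{CL} and Cao \cite{Cao}. We know of no proof that this Nahm transform is an isometry, and we do not use it. We also do not address the asymptotic formula proposed in \cite{CK3} for the metric when $k\geq 3$.

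The proof has three main ingredients.
\begin{itemize}
\item[(a)] The largest eigenvalue of $-i\Phi$ is the potential of a positive measure of mass $k$ on $X$. The logarithmic moment $\m$ of this measure equals $\log\|P\|$ up to a bounded error, and it grows at most linearly with the $L^2$--distance.
\item[(b)] A bound on $\m$ implies compactness. Bubbling at $S$ is excluded by a parity argument, and loss of charge at infinity by an estimate for the eigenlines of the transport.
\item[(c)] The fibre of $P$ over a smooth spectral curve is a Jacobian, and every monopole is a limit of monopoles with smooth spectral curve.
\end{itemize}
None of these requires an approximate description of monopoles near the end of the moduli space.

\subsection*{Plan of the paper}
Section \ref{sec:Prelim} fixes the notation and the boundary conditions. Ingredients (a) and (b) are the subject of Sections \ref{sec:Higgs} and \ref{sec:Compact}. In Section \ref{sec:Regular} we construct the monopoles with smooth spectral curve. In Section \ref{sec:Deformation} we show that they are dense and prove parts (i) and (ii) of the theorem. Parts (iii) and (iv) are proved in Section \ref{sec:Metric}.

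\section{Preliminaries}\label{sec:Prelim}

In this section we recall the holomorphic form of the Bogomolny equation and define the moduli spaces. We use coordinates $(z,t)\in\C\times\R/2\pi\Z$ on $X$, with $z=x_1+ix_2=re^{i\theta}$. Write $p_i=(m_i,a_i)$, $q=(z_q,t_q)$ and $X^*=X\setminus S$, and let $\rho_i$ be the distance from $p_i$. The \emph{end} means $\{r>R\}$ for some large $R$. The Laplacian is $\Delta=\sum\partial_j^2$.

\subsection{Holomorphic structures and scattering}\label{sec:Scattering}

A pair $c=(A,\Phi)$ on a Hermitian bundle over $X^*$ is the same as an invariant unitary connection $\hn=\nabla_A+\Phi\,ds$ over $X^*\times\Sph^1_s$. In the complex coordinates $z$ and $t-is$, its $(0,1)$--part consists of
\[
\db=\nabla_{\bar z},\qquad D_t=\nabla_t-i\Phi .
\]
Equation \eqref{eq:Bog} becomes the Hermitian--Einstein equation. It splits into the \emph{complex equation} $[\db,D_t]=0$ and the \emph{real equation} $F_A(\partial_{x_1},\partial_{x_2})=\nabla_t\Phi$.

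We call a commuting pair $(\db,D_t)$ a \emph{holomorphic structure}. Together with a Hermitian metric it determines $(A,\Phi)$. A bundle map is \emph{holomorphic} if it intertwines both operators. A \emph{bounded isomorphism} is a holomorphic isomorphism which is bounded and has bounded inverse.

Let $\lambda$ be the largest eigenvalue of $-i\Phi$. The $D_t$--parallel transport from $(z,t')$ back to $(z,t)$, $t<t'$, has norm at most $\exp\int_t^{t'}\lambda$. The transport $M(z,t)$ from $t+2\pi$ back to $t$ is the \emph{scattering matrix}. It is a holomorphic endomorphism. If $D_t$ and $D_t'$ both have backward transports bounded by $\exp\int f$, Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
\|M-M'\|\le \exp\Big(\int_{\Sph^1}f\,dt\Big)\int_{\Sph^1}\|D_t-D'_t\|\,dt .
\end{equation}

In rank $2$ let $\Phi^0$ be the trace-free part of $\Phi$, normed so that $|\Phi^0|$ is the difference of the eigenvalues of $-i\Phi$. For a monopole, and for a holomorphic map $\psi$ between monopoles, we have $\nabla^*\nabla\Phi=0$ and $\hn^*\hn\psi=0$. Hence
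\begin{equation}\label{eq:Weitz}
\Delta|\Phi^0|^2=2|\nabla\Phi^0|^2,\qquad \Delta|\psi|^2=2|\hn\psi|^2 .
\end{equation}
We use two standard facts repeatedly.

\emph{Maximum principle.} A subharmonic function which is bounded above extends across $S$. If it is bounded on $X^*$ and subharmonic outside a non-empty compact set $K$, its supremum equals its supremum on $K$; to see this, subtract $\varepsilon\log r$. A bounded subharmonic function on $X^*$ is constant.

\emph{Interior estimates.} Suppose that a monopole has $|\Phi|\le T$, $T\geq 1$, on a ball of fixed size. By \eqref{eq:Weitz} its energy on a smaller ball is $O(T^2)$. So on balls of radius $\varepsilon T^{-2}$ the rescaled instanton has small energy. Uhlenbeck's estimates \cite[\S4.4]{DK} then bound each $\hn$--derivative of the curvature, on a smaller ball, by a polynomial in $T$.

\subsection{Boundary conditions}\label{sec:BC}

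Let $G_p$ be the Green's function of \cite[\S3]{F1}. It satisfies $\Delta G_p=2\pi\delta_p$, and $G=G_0$ has the following properties: $G+\frac1{2\rho}$ is smooth at $0$, where $\rho$ is the distance from $0$; $\int_{\Sph^1}G\,dt=\log r$; and $G=\frac1{2\pi}\log r+O(e^{-r})$ on the end. In particular
\begin{equation}\label{eq:Green}
\tfrac1{2\pi}\log(1+r)-C(1+r^{-1})\le G\le\tfrac1{2\pi}\log(1+r)+C .
\end{equation}
The \emph{periodic Dirac monopole} $L_p$, $p=(z_p,t_p)$, is the line bundle with Higgs field $iG_p$ and scattering $z-z_p$. Let $F$ be the flat monopole with Higgs field $iv/2$ and scattering $\kappa=e^{\pi(v+ib)}$, where $b\in\R$. Set
\[
L_S=\bigotimes_i L_{p_i},\qquad Q(z)=\prod_i(z-m_i),\qquad N=F\otimes L_0^{k-1}\otimes L_{(0,t_q)} .
\]
If $\ell(z)$ is holomorphic on the end and vanishes at infinity, replacing $D_t$ by $D_t+\ell/2\pi$ turns $N$ into a monopole $N(\ell)$ with scattering $\kappa z^ke^\ell$. Put $c(\ell)=N(\ell)\oplus L_S N(\ell)^{-1}$ and $c_\infty=c(-z_q/z)$. Up to gauge and terms of order $r^{-2}$, the trace-free part of $c_\infty$ is the sum of Dirac monopoles of \cite[\S3]{F2}, for any $k$ centres with sum $q$.

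We lift $SO(3)$--pairs to a rank $2$ Hermitian bundle $E$. From now on every rank $2$ pair induces the monopole $L_S$ on the determinant, and gauge transformations have determinant $1$. Since $SU(2)$ is $2$--connected, gauges chosen near $S$ and on the end extend over $X^*$. Fix a smooth pair $c_0$ equal to $L_S\oplus\C$ near $S$ and to $c_\infty$ on the end. For a small $\delta\in(0,\frac12)$ define
\[
\|\xi\|_\delta^2=\int w^2\left(|\xi|^2+\varrho^2|\nabla\xi|^2+\varrho^2|[\Phi,\xi]|^2\right),
\]
using $c_0$. Here the positive weights $(w,\varrho)$ equal $(r^\delta,r)$ on the end and $(\rho_i^{-\delta-1/2},\rho_i)$ near $p_i$.

\begin{definition}
Let $\mathcal C_\delta=\{c_0+\xi:\|\xi\|_\delta<\infty\}$, with $\xi$ trace-free. The moduli space $\M=\M_{n,k}$ is the space of monopoles in $\mathcal C_\delta$, modulo the gauge transformations preserving $\mathcal C_\delta$, with the quotient topology.
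\end{definition}

This is the space of \cite[\S6.1]{F2}, whose parametrisation of the boundary conditions we follow. By elliptic regularity its points have smooth representatives.

\begin{thm}[Foscolo {\cite[Theorem 1.5 and Lemma 7.2]{F1}}]\label{thm:Foscolo}
The reducible solutions are $L\oplus L_SL^{-1}$ with $L=F\otimes\bigotimes_{i\in I}L_{p_i}$, where $|I|=k$ and $\sum_{i\in I}p_i=q$. If there is no such $I$, then $\M$ is empty or a smooth manifold of dimension $4(k-1)$. Its tangent vectors are the solutions of the linearised equation in Coulomb gauge, and their $L^2$--norm defines a hyperk\"ahler metric.
\end{thm}

\begin{remark}
An $SO(3)$ gauge transformation which does not lift to $SU(2)$ changes the sign of $\tr M$. By Proposition \ref{prop:P} it cannot relate two solutions in $\mathcal C_\delta$, so nothing is lost by working on $E$. The pointwise boundary conditions of \cite[\S3.1]{F2} involve only $2q$. They describe the union of the two spaces $\M$ with centres $q$ and $q+(0,\pi)$.
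\end{remark}

\subsection{Spectral curves}

Let $\hB\simeq\C^k$ be the space of polynomials of degree $k$ with leading coefficient $\kappa$ if $n<2k$, and $\kappa+\kappa^{-1}$ if $n=2k$. In the second case $|\kappa|>1$. For $P\in\hB$ the \emph{spectral curve} is
\[
y^2-P(z)y+Q(z)=0 .
\]
Its discriminant $P^2-4Q$ has degree $2k$. For large $r$ its roots are $y_+=\kappa z^ke^{\ell_P}$ and $y_-=Q/y_+$, where $\ell_P=-z_P/z+O(z^{-2})$. They satisfy $|y_+/y_-|\ge\mathrm{const}>1$. These statements are uniform for $P$ in bounded sets. The number $z_P$ is a non-constant affine function of the coefficient of $z^{k-1}$ in $P$. We set
\[
c_P=c(\ell_P),\qquad \B=\{P\in\hB: z_P=z_q\}\simeq\C^{k-1}.
\]

We call $P$ \emph{regular} if $P^2-4Q$ has simple zeros. The compactified spectral curve $\Sigma_P$ is then smooth and connected of genus $k-1$, with two points $\infty_\pm$ over $z=\infty$. If $P+u$ is not regular for a constant $u$, then $u$ is one of the $-P(m_i)$ or a critical value of the nowhere locally constant algebraic function $-P\pm2\sqrt Q$. There are finitely many such $u$. Hence the set $\hB^{\rm reg}$ of regular polynomials is the complement of a hypersurface. It is dense, and it meets every ball in a connected set.

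\section{The Higgs field and the spectral polynomial}\label{sec:Higgs}

The aim of this section is to bound the Higgs field in terms of $\tr M$. It is convenient to weaken the boundary conditions, and to let $z_q$ vary while $k,S,v,b,t_q$ stay fixed. Unless stated otherwise, constants depend only on the fixed data.

\begin{definition}
A smooth monopole $c$ is \emph{admissible} if, in some gauge and for some $z_q\in\C$,
\[
\int_{X^*}\Big(1+\sum_i\rho_i^{-1}\Big)|c-c_0|^2<\infty .
\]
Let $\hM$ be the space of gauge equivalence classes of admissible monopoles, with the topology of $C^\infty_{\rm loc}$--convergence on $X^*$.
\end{definition}

Smooth solutions in $\mathcal C_\delta$ are admissible. The space $\hM$ is Hausdorff and second countable, so we may argue with sequences.

\subsection{The singularities}

Put $h=1/2\rho_i$ near $p_i$. Recall Kronheimer's construction \cite{Kr}, \cite[\S5.1]{F1}. Under the Hopf map a monopole on a punctured ball lifts to the invariant instanton $A-h^{-1}\Phi\,\theta_0$ on a punctured ball in $\C^2$, where $\theta_0$ is the connection form of the Hopf map. Holomorphic maps lift to invariant holomorphic maps. The energy density of the trace-free part of the lift pushes forward to a constant multiple of
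\begin{equation}\label{eq:HopfEnergy}
2h\,|\nabla(h^{-1}\Phi^0)|^2=\Delta\big(h^{-1}|\Phi^0|^2-h\big).
\end{equation}
The identity holds because $h$ and $\Phi^0$ are harmonic.

\begin{lemma}\label{lem:Dirac}
Suppose that the monopole $c$ is admissible, or that $|\Phi^0|\le h+C$ near $p_i$. Then its lift extends smoothly over the origin, with the same circle weights as the lift of $L_S\oplus\C$. Moreover $|\Phi^0|=h+O(1)$, and $c$ is boundedly isomorphic to $L_S\oplus\C$ near $p_i$.
\end{lemma}

\begin{proof}
In both cases $|\Phi^0|\le Ch$. For admissible $c$ this is the mean value inequality for $|\Phi^0|^2$ on balls of radius $\rho_i/2$. So $h^{-1}|\Phi^0|^2-C^2h$ is subharmonic and non-positive, and \eqref{eq:HopfEnergy} has finite integral near $p_i$. By Uhlenbeck's removable singularities theorem the lift extends equivariantly.

The circle acts on the fibre at the origin with two integer weights, whose sum is $\pm1$ and is fixed by the determinant. Their difference is therefore odd, and its absolute value is $\lim h^{-1}|\Phi^0|$. Either hypothesis forces this limit to be $1$; in the first case because $\rho_i^{-3}$ is not integrable. The smooth invariant function $h^{-2}|\Phi^0|^2$ is then $1+O(\rho_i)$. Finally, equivariant holomorphic bundles with equal weights are isomorphic near the origin, by averaging.
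\end{proof}

Consequently, in suitable holomorphic frames, the backward transport across $p_i$ is $\diag(z-m_i,1)$. By Hartogs' theorem, holomorphic maps between bundles with this local form are bounded near $S$.

\subsection{A potential for the Higgs field}

Let $c$ be admissible. The function $\lambda=\frac12(\sum G_{p_i}+|\Phi^0|)$ is subharmonic on $X^*$ and bounded near $S$. So $\mu=\Delta\lambda/2\pi$ is a positive measure on $X$. Define
\[
\m(c)=\int_X\log(1+r)\,d\mu .
\]

\begin{lemma}\label{lem:Potential}
We have $\mu(X)=k$, $\m(c)<\infty$ and $\lambda=\frac v2+G\ast\mu$.
\end{lemma}

\begin{proof}
On the end let $\lambda_\infty$ be the largest eigenvalue for $c_\infty$. It is harmonic, and its mean over the torus of radius $r$ is $\frac v2+\frac k{2\pi}\log r$. The difference $\lambda-\lambda_\infty$ is subharmonic and in $L^2$, hence bounded above. Its mean $g(r)$ over the torus is convex in $\log r$ and lies in $L^2(r\,dr)$. So $g$ and $rg'$ tend to $0$. Green's formula now gives $\mu(X)=k$ and
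\[
g(r)=\frac1{2\pi}\int\log^+\frac{|z'|}{r}\,d\mu(z',t').
\]
Thus $\m(c)$ is finite, and $H=\lambda-\frac v2-G\ast\mu$ is a harmonic function with mean zero on large tori. The means of $G$ over unit balls are bounded below, so $H\le C\log(2+r)$ with $C$ depending on $c$. By Liouville's theorem $H$ is constant, hence zero.
\end{proof}

Fix a closed disc $\D_0\subset\C$ containing none of the $m_i$, and set $U(z)=\int|z-z'|^{-1}d\mu(z',t')$. Then $\int_{\D_0}U\le C$. Lemma \ref{lem:Potential} and \eqref{eq:Green} give
\begin{align}
2\pi\lambda&\le \m+k\log(1+r)+C&&\text{on }X^*,\label{eq:Upper}\\
2\pi\lambda&\ge\m-C(1+U)&&\text{on }\D_0\times\Sph^1.\label{eq:Lower}
\end{align}

\subsection{The spectral polynomial}

Fix a norm on polynomials of degree at most $k$.

\begin{prop}\label{prop:P}
Let $c$ be admissible. Then $\det M=Q$, and $P=\tr M$ is a polynomial in $\hB$ with $z_P=z_q$. Moreover
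\[
\big|\m(c)-\log\|P\|\big|\le C .
\]
\end{prop}

\begin{proof}
The determinant is the scattering of $L_S$. The trace is independent of $t$ and holomorphic away from the $m_i$. By \eqref{eq:Upper},
\begin{equation}\label{eq:Mbound}
\|M\|\le Ce^{\m}(1+r)^k .
\end{equation}
So $P$ is a polynomial of degree at most $k$, and $\log\|P\|\le\m+C$.

Let $M_\infty$ be the scattering matrix of $c_\infty$. Since $\lambda-\lambda_\infty$ is bounded above, \eqref{eq:Duhamel} bounds $z^{-k}(P-\tr M_\infty)$ on the end by a multiple of $\int|c-c_\infty|\,dt$. This holomorphic function is therefore in $L^2$, hence $O(z^{-2})$. That means $P\in\hB$ and $z_P=z_q$.

It remains to bound $\m$. As $\|P\|$ is bounded below on $\hB$, we may assume that $\m$ is large. Where $\Phi^0\ne0$ put $\sigma=\Phi^0/|\Phi^0|$. There $\Delta|\Phi^0|=|\Phi^0||\nabla\sigma|^2$, so
\[
\int|\Phi^0||\nabla\sigma|^2\le4\pi k .
\]
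By Chebyshev's inequality there is $z\in\D_0$ at which $U(z)$ and $\int_{\Sph^1}|\Phi^0||\nabla_t\sigma|^2dt$ are both at most $C$. By \eqref{eq:Lower}, on the circle over $z$ we have $|\Phi^0|\ge\m/\pi-C$. Hence $\int|\nabla_t\sigma|\,dt\le C\m^{-1/2}$.

Split $E$ over this circle into the eigenlines of $\Phi$. The off-diagonal part of $D_t$ is bounded by $C|\nabla_t\sigma|$. The diagonal part has scattering eigenvalues of modulus $e^{\Lambda}$ and $e^{\Lambda-\int|\Phi^0|dt}$, where $\Lambda=\int\lambda\,dt\ge\m-C$. By \eqref{eq:Duhamel},
\[
|P(z)|\ge e^{\Lambda}\big(1-e^{-\int|\Phi^0|dt}-C\m^{-1/2}\big)\ge\tfrac12e^{\m-C}.\qedhere
\]
\end{proof}

The map $P\colon\hM\to\hB$ is continuous, since a polynomial is determined by its values on $\D_0$.

\section{Compactness}\label{sec:Compact}

We now show that a bound on $P$ gives compactness. The main point is a uniform description of the end. The use of the eigenprojection below is modelled on Simpson's main estimate for harmonic bundles \cite{Si}. Mochizuki \cite{M2} describes the end of an individual periodic monopole in much greater generality.

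\begin{prop}\label{prop:End}
For every $K$ there are $R$ and $C_j$ with the following property. An admissible monopole with $\|P\|\le K$ is gauge equivalent on $\{r\ge R\}$ to $c_P+\xi$, where
\[
|\hn^j\xi|\le C_jr^{-2-j}\qquad\text{for all }j\geq 0.
\]
It is also boundedly isomorphic to $c_P$ there.
\end{prop}

\begin{proof}
Here constants may depend on $K$. We increase $R$ and decrease a rate $\gamma>0$ finitely many times.

\emph{Step 1: the eigenlines are almost orthogonal.}
By Proposition \ref{prop:P}, $\m$ is bounded. So \eqref{eq:Upper} gives $|\Phi|\le C\log r$ and $\int\lambda\,dt\le\log|y_+|+C$. Therefore the holomorphic projection
\[
\Pi=\frac{M-y_-}{y_+-y_-}
\]
is uniformly bounded. Let $L$ be its image. In the splitting $L\oplus L^\perp$ write $\Pi=\left(\begin{smallmatrix}1&\beta\\0&0\end{smallmatrix}\right)$. Let $w_1,w_2$ be the diagonal entries of $-i\Phi$, and $\eta$ the off-diagonal part of $(A,\Phi)$. The lower left entry of $\hn\Pi$ is that of $\eta$, so $|\eta|\le C|\hn\Pi|$.

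The equation $[D_t,\Pi]=0$ gives $|(\nabla_t+w_1-w_2)\beta|\le C|\eta|$. We have
\[
\int(w_1-w_2)\,dt=\log|y_+/y_-|\ge\mathrm{const}>0
\]
and
\[
\int|w_1-w_2|\,dt\le\int|\Phi^0|\,dt=2\int\lambda\,dt-\log|Q|\le\log|y_+/y_-|+C .
\]
So the negative part of $w_1-w_2$ has bounded integral. Solving the ordinary differential equation for the periodic section $\beta$, we find $\sup_t|\beta|\le C\int|\eta|\,dt$.

Put $\varphi(z)=\int|\beta|^2dt$. As $|\Pi|^2=1+|\beta|^2$, \eqref{eq:Weitz} yields
\[
\Delta\varphi=2\int|\hn\Pi|^2dt\ge\gamma^2\varphi .
\]
The function $\varphi$ is uniformly bounded. Comparison with $Ce^{-\gamma r}+\varepsilon\log r$ gives $\varphi\le Ce^{-\gamma r}$. Integrating the equality against a cut-off function shows that $\hn\Pi$ is exponentially small in $L^2$ on unit balls.

Differentiating $\hn^*\hn\Pi=0$ gives a homogeneous linear elliptic equation for $\hn\Pi$, with the curvature as coefficient. By the interior estimates, the curvature and its derivatives are bounded by powers of $\log r$. Hence $\hn^j\Pi=O(e^{-\gamma r})$ for every $j\ge1$. The orthogonal projection onto $L$ is $\Pi\Pi^*/\tr(\Pi\Pi^*)$. So $\eta$ and all its derivatives are $O(e^{-\gamma r})$.

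\emph{Step 2: the diagonal part.}
The line bundle $L\otimes N(\ell_P)^{-1}$ has scattering $1$, so it has a nowhere zero holomorphic section $e$. Let $f=\log|e|^2$. In the frame $e/|e|$, the pair induced on this line bundle is linear in $df$. By the real equation $\Delta f$ is quadratic in $\eta$, hence exponentially small with all derivatives. Also $|\partial_tf|\le C\log r$.

Write $f=\bar f+f^\perp$, where $\bar f$ is the mean over circles. The function $\nu(z)=\|f^\perp\|_{L^2(\Sph^1)}$ is at most $C\log r$ and satisfies $\Delta\nu\ge\nu-Ce^{-\gamma r}$. By comparison and elliptic estimates, $f^\perp$ is exponentially small with all derivatives.

Cut off $\Delta\bar f$ near $r=R$ and set
\[
f_1(z)=\frac1{2\pi}\int\log|1-z'/z|\;\Delta\bar f(z')\,d^2z' .
\]
Then $\nabla^jf_1=O(r^{-1-j})$ and $\bar f-f_1$ is harmonic on the end. After multiplying $e$ by a nowhere zero holomorphic function of $z$ we have
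\[
f=2\alpha\log r+f_1+f^\perp,\qquad|\alpha|\le\tfrac12 .
\]
So $c$ is gauge equivalent to $c_P+\diag(i\alpha,-i\alpha)\,d\theta+\xi$, with $\xi$ as in the statement.

\emph{Step 3: $\alpha=0$.}
By admissibility, there is a gauge transformation $g$ which takes $c_\infty+\diag(i\alpha,-i\alpha)\,d\theta$ to $c_\infty$ up to an error in $L^2$. The eigenvalues of the Higgs field are separated on the end, so the off-diagonal entries of $g$ lie in $L^2$. The first diagonal entry satisfies $1-|g_{11}|^2\in L^1$ and $(d-i\alpha\,d\theta)g_{11}\in L^2$. The $\theta$--component gives $\alpha^2\int r^{-2}|g_{11}|^2<\infty$, which forces $\alpha=0$.

Now $e$ is a bounded isomorphism $N(\ell_P)\to L$. Since $\Pi$ is bounded, $e$ extends to a determinant preserving bounded isomorphism from $c_P$ to $L\oplus\ker\Pi$.
\end{proof}

\begin{thm}\label{thm:Compact}
A sequence of admissible monopoles $c_j$ with bounded polynomials $P_j$ has a subsequence converging in $\hM$. If all $P_j$ lie in $\B$, then in suitable gauges this subsequence lies in $\mathcal C_\delta$ and converges there.
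\end{thm}

\begin{proof}
We pass to subsequences freely, and assume $P_j\to P$. By Proposition \ref{prop:P} and \eqref{eq:Upper}, the $\Phi_j$ are bounded on compact subsets of $X^*$, and $|\Phi_j^0|\le h+C$ near each $p_i$. By the interior estimates and Uhlenbeck's theorem, $c_j$ converges modulo gauge to a monopole $c$ in $C^\infty_{\rm loc}(X^*)$.

Near $p_i$ consider $u_j=h^{-1}|\Phi_j^0|^2-h$. These functions are bounded individually, and $-h\le u_j\le C$ uniformly. They converge in $L^1$ to the corresponding function $u$ for $c$, so $\Delta u_j\to\Delta u$ weakly as measures. The limit satisfies $|\Phi^0|\le h+C$. By Lemma \ref{lem:Dirac}, $u$ is bounded, so $\Delta u$ has no atom at $p_i$. By \eqref{eq:HopfEnergy}, the lifts of the $c_j$ have uniformly small energy on a fixed small ball for large $j$. All derivatives of their curvatures are then bounded on a smaller ball.

Put the lifts in radial gauge, starting from frames at the origin which diagonalise the circle action. These gauges are equivariant and the weights are those of $L_S\oplus\C$. So the lifts differ from the lift of $L_S\oplus\C$ by invariant $1$--forms which converge smoothly. An invariant $1$--form $\hat\xi$ descends to $\xi$ with
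\[
|\xi|+\rho_i|\nabla\xi|+\rho_i|[\Phi,\xi]|\le C\rho_i^{-1/2}\|\hat\xi\|_{C^1}.
\]
As $\delta<\frac12$, we obtain convergence in $\|\cdot\|_\delta$ near $p_i$.

On the end use the gauges of Proposition \ref{prop:End}. The $\xi_j$ converge in $C^\infty_{\rm loc}$, and by the uniform decay they converge in $\|\cdot\|_\delta$. If $P_j\in\B$ then $c_{P_j}-c_\infty$ also converges in this norm. On overlaps, the transition functions between our gauges are bounded in $C^\infty$, hence converge. They are null-homotopic, so the gauges can be patched \cite[\S4.4]{DK}. The limit is admissible, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:Proper}
The map $P\colon\hM\to\hB$ is proper, and $\M$ is homeomorphic to $P^{-1}(\B)$.
\end{cor}

\begin{proof}
Properness is the first part of the theorem. The second part, for constant sequences, shows that $\M\to P^{-1}(\B)$ is bijective. This map is continuous by elliptic regularity, and its inverse is continuous by the second part again.
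\end{proof}

\section{Monopoles with smooth spectral curve}\label{sec:Regular}

In this section we construct all monopoles with regular $P$. We first solve the complex equation by cutting and pasting, and then change the metric to solve the real equation.

\subsection{Solving the real equation}

\begin{definition}
An \emph{approximate solution} is a pair on $E$ which solves the complex equation and is gauge equivalent to $L_S\oplus\C$ near $S$ and to $c_P$ on the end, for some $P\in\hB$.
\end{definition}

Its scattering matrix has trace $P$ and determinant $Q$. We use the following result.

\begin{thm}[Mochizuki {\cite[Theorem 2.5]{M1}}]\label{thm:Moch}
Let a compact group act on a connected K\"ahler manifold, preserving the structure. Suppose that there is an invariant integrable function $\phi>0$ such that:
\begin{itemize}
\item[(a)] every bounded $f\ge0$ with $\Delta f\ge-B\phi$ satisfies $\sup f\le C(B)(1+\int f\phi)$;
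\item[(b)] bounded subharmonic functions are harmonic.
\end{itemize}
Let $E$ be an equivariant holomorphic bundle with an invariant metric $H_0$ whose contracted curvature is $O(\phi)$. Suppose that every invariant saturated subsheaf of rank strictly between $0$ and $\operatorname{rk}E$ has smaller $H_0$--slope than $E$. Then there is an invariant Hermitian--Einstein metric $H=H_0s$ with $\det s=1$, with $s$ and $s^{-1}$ bounded, and with $\db s\in L^2$.
\end{thm}

The hypotheses on the manifold hold for $X^*\times\Sph^1$ with $\phi=(1+r^2)^{-2}$. Indeed, bounded $f$ as in (a) satisfy the same inequality across $S\times\Sph^1$. The function $f+\frac B4\log(1+r^{-2})$ is bounded and subharmonic on $\{r\geq1\}$. So (a) follows from the maximum principle and the local mean value inequality. Condition (b) is the maximum principle.

\begin{lemma}\label{lem:Unique}
Two admissible monopoles related by a non-zero bounded holomorphic map are gauge equivalent.
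\end{lemma}

\begin{proof}
By \eqref{eq:Weitz} and the maximum principle the map is $\hn$--parallel. If it is invertible, a constant multiple of its unitary part is a gauge equivalence. If it has rank one, the two monopoles have a common summand $L$, and both equal $L\oplus L_SL^{-1}$.
\end{proof}

\begin{prop}\label{prop:Solve}
An approximate solution $\tilde c$ with regular $P$ is boundedly isomorphic to an admissible monopole, which is unique up to gauge.
\end{prop}

\begin{proof}
An invariant subsheaf of rank one would give a single-valued root of $y^2-Py+Q$. This is impossible, because $P^2-4Q$ is not a square. So stability holds vacuously. The error in the real equation has compact support, and Theorem \ref{thm:Moch} applies.

Let $g=s^{1/2}$ and let $c$ be the monopole obtained by transporting the holomorphic structure by $g$. Then $|c-\tilde c|$ is comparable to the norm of the full $(0,1)$--derivative of $s$, which lies in $L^2$. It is also comparable to $|\hn g|$, where $g$ is regarded as a holomorphic map from $\tilde c$ to $c$. Near $p_i$ both pairs are monopoles, so $|g|^2$ is bounded and subharmonic with Laplacian $2|\hn g|^2$. The Riesz representation gives $\int\rho_i^{-1}|\hn g|^2<\infty$. Thus $c$ is admissible. Uniqueness is Lemma \ref{lem:Unique}.
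\end{proof}

\begin{lemma}\label{lem:Continuity}
Let $\tilde c_j\to\tilde c$ in $C^\infty_{\rm loc}$ be approximate solutions which solve \eqref{eq:Bog} outside a fixed compact set $K\subset X^*$. Suppose that $\tilde c_j$ and $\tilde c$ are boundedly isomorphic to admissible monopoles $c_j$ and $c$. Then $c_j\to c$ in $\hM$.
\end{lemma}

\begin{proof}
The polynomials converge. By Theorem \ref{thm:Compact}, any subsequence has a further subsequence which converges, after gauge transformations, to some $c'$. Scale the isomorphisms $\psi_j\colon\tilde c_j\to c_j$ so that $\sup|\psi_j|=1$. By the maximum principle the supremum is attained on $K$. By elliptic estimates, a subsequence converges to a non-zero bounded holomorphic map $\tilde c\to c'$. Lemma \ref{lem:Unique} gives $c'=c$.
\end{proof}

\subsection{Solving the complex equation}\label{sec:Gluing}

Fix a bounded subset of $\hB$ and a radius $R$ as in Proposition \ref{prop:End}, so large that $Q$ and $P^2-4Q$ have no zeros in $\{r\geq R\}$. Put $\D=\{r<R+2\}$ and $\A=\{R<r<R+2\}$, and choose $t_0$ different from all $a_i$.

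An \emph{inner structure} $\mathcal I$ is a rank $2$ holomorphic structure on $(\D\times\Sph^1)\setminus S$ with determinant $L_S$, which is isomorphic to $L_S\oplus\C$ near each $p_i$ and has $\tr M=P$ in our bounded set. Given one, we can cut it along a slice $\{t=\mathrm{const}\}$ missing $S$ and reglue by a holomorphic $SL(2,\C)$--valued function. This preserves the determinant and the local form at $S$.

Let $e$ be a nowhere zero holomorphic $y_+$--eigenvector of $M$ on $\A\times\{t_0\}$. Fix once and for all a holomorphic frame of $N$ on the end of the slice $\{t=t_0\}$; it is a frame of every $N(\ell)$. Sending this frame to $e$ identifies $N(\ell_P)$ with the $y_+$--eigenline over $\A\times\Sph^1$. There is a unique extension to a determinant preserving isomorphism of $c_P$ with $\mathcal I$ there.

Glue $\mathcal I$ to $c_P$ by this isomorphism. Choose a metric with the given determinant which is the model metric near $S$ and on $\{r\ge R+1\}$. The result is an approximate solution $\tilde c(\mathcal I,e)$, well defined up to bounded isomorphism. If the regluing functions, $P$ and $e$ converge, then fixed cut-off functions produce approximate solutions which converge as in Lemma \ref{lem:Continuity}. By Lemma \ref{lem:Dirac} and Proposition \ref{prop:End}, every admissible monopole is boundedly isomorphic to some $\tilde c(\mathcal I,e)$, with $\mathcal I$ its own restriction.

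The next proposition is a version of the usual spectral correspondence; compare \cite{BNR,CK1,CH,Har}.

\begin{prop}\label{prop:Jacobian}
Over $\hB^{\rm reg}$, the map $P\colon\hM\to\hB$ is homeomorphic to the bundle of Jacobians $\operatorname{Pic}^0(\Sigma_P)$.
\end{prop}

\begin{proof}
Let $P$ be regular. In suitable frames, $L_S\oplus\C$ has scattering matrix $\diag(Q,1)$. Regluing along $\{t=t_0\}$ by $\left(\begin{smallmatrix}0&-1\\1&P\end{smallmatrix}\right)$ gives an inner structure $\mathcal I_P$ with
\[
M=\begin{pmatrix}0&-Q\\1&P\end{pmatrix},
\]
and $e_P=(-y_-,1)^T$ is a $y_+$--eigenvector.

We claim that any inner structure with trace $P$ is isomorphic to $\mathcal I_P$. Since $P^2-4Q$ has simple zeros, $M$ is nowhere scalar. So the bundle $E_{t_0}$ on the slice is the direct image of a line bundle on the part $\Sigma_\D$ of $\Sigma_P$ over $\D$. That line bundle is trivial, and a generator $\epsilon$ gives a frame $(\epsilon,M\epsilon)$ in which $M$ has the form above. Rescaling $\epsilon$ makes the resulting isomorphism of slices preserve determinants.

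For $t\in[t_0,t_0+2\pi]$ different from the $a_i$, backward transport identifies $E_t$ with a sheaf between $ME_{t_0}$ and $E_{t_0}$. Its colength at each point is prescribed by $S$. As $M$ vanishes nowhere, the stalks of its cokernel are cyclic, and they have one submodule of each length. So the isomorphism of slices preserves these sheaves, and it extends by transport over $(\D\times\Sph^1)\setminus S$. This proves the claim.

By Proposition \ref{prop:Solve}, the fibre over $P$ is therefore the set of bounded isomorphism classes of the $\tilde c(\mathcal I_P,fe_P)$, where $f$ is a unit on $\A$. Let $\mathcal L_f$ be the degree zero line bundle on $\Sigma_P$ with transition functions $f$ and $f^{-1}$ on the annuli around $\infty_+$ and $\infty_-$. The automorphisms of $\mathcal I_P$ are the units on $\Sigma_\D$, with $y$ acting as $M$. The bounded automorphisms of $c_P$ are the units on the two discs around $\infty_\pm$. Hence $f$ and $f'$ give the same monopole if and only if $\mathcal L_f\simeq\mathcal L_{f'}$.

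The cocycles $(z^l,-z^l)$, $1\le l\le k-1$, form a basis of $H^1(\Sigma_P,\mathcal O)$. Indeed, their residue pairing with the differentials $z^j\,dz/(2y-P)$, $0\le j\le k-2$, vanishes for $l+j<k-1$ and is non-zero for $l+j=k-1$. So every point of $\operatorname{Pic}^0(\Sigma_P)$ is represented by $f=\exp\sum s_lz^l$. We obtain a bijection from the bundle of Jacobians, independent of $R$. It is continuous in $(P,s)$ by Lemma \ref{lem:Continuity}. As the Jacobians are compact and $\hM$ is Hausdorff, it is a homeomorphism.
\end{proof}

\section{Deformation}\label{sec:Deformation}

To reach the remaining fibres we deform an arbitrary monopole to monopoles with regular polynomial. The centre is allowed to move, and this is the reason for introducing $\hM$.

\begin{prop}\label{prop:Deform}
Let $c$ be admissible with polynomial $P$. There is a holomorphic map $\tau\mapsto P_\tau\in\hB$, defined on a ball around the origin in some $\C^d$, with the following properties.
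\begin{itemize}
\item[(i)] $P_0=P$, and the map is a submersion at some point.
\item[(ii)] If $\tau_j\to0$ and the $P_{\tau_j}$ are regular, there are admissible monopoles with polynomials $P_{\tau_j}$ which converge to $c$.
\end{itemize}
\end{prop}

\begin{proof}
We choose frames over a disc slightly larger than $\D$. On the slice $t_0$ write $M-\frac12P=\chi M_1$, where $\chi$ is a monic polynomial and $M_1$ vanishes nowhere. Since $\chi^2$ divides $P^2-4Q$, the degree $\nu$ of $\chi$ is at most $k$. The trace-free matrix $M_1$ is nowhere scalar. So $E_{t_0}$ is an invertible sheaf on the Stein curve $\{w^2=-\det M_1\}$, and is therefore trivial. In the frame $(\epsilon,M_1\epsilon)$ given by a generator, the lower left entry of $M$ is $M_{21}=\chi$.

Choose slices $t_0<t_1<\dots<t_l=t_0+2\pi$ missing $S$, with at most one value of the $a_i$ between consecutive slices. In holomorphic frames, $M=T_1\cdots T_l$ is the product of the backward transports. No $T_j$ vanishes anywhere, because points of $S$ with equal $a_i$ have different $m_i$.

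The parameter $\tau$ consists of matrices $g_0,\dots,g_l\in SL(2,\C)$ near the identity, and small polynomials $s$ and $\vartheta$ of degrees less than $k$ and $k-\nu$. (Thus $\vartheta=0$ if $\nu=k$.) Put
\[
M'=g_0T_1g_1\cdots T_lg_l\,\diag(e^s,e^{-s}).
\]
The entry $M'_{21}$ has $\nu$ zeros in the disc. Let $\chi'$ be the monic polynomial with these zeros; it depends only on the $g_j$. Weierstrass division gives
\[
\tr M'-P=f\chi'+\varsigma,
\]
with $f$ holomorphic and $\varsigma$ a polynomial of degree less than $\nu$. Define
\[
M_\tau=M'\begin{pmatrix}1&(\vartheta-f)\chi'/M'_{21}\\0&1\end{pmatrix}.
\]
Then $P_\tau=\tr M_\tau=P+\varsigma+\vartheta\chi'$ lies in $\hB$. Everything is holomorphic in $\tau$, and $M_\tau=M$ at $\tau=0$.

Up to conjugation, $M_\tau$ is the scattering matrix of an inner structure $\mathcal I_\tau$, obtained from $c$ by regluing along the slices by functions which tend to the identity as $\tau\to0$. Write $c$, up to bounded isomorphism, as $\tilde c(\mathcal I_0,e)$. Let $e_\tau$ be the projection of $e$ onto the new $y_+$--eigenline. Then $\tilde c(\mathcal I_\tau,e_\tau)\to\tilde c(\mathcal I_0,e)$. Proposition \ref{prop:Solve} and Lemma \ref{lem:Continuity} give (ii).

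For (i), note that $SL(2,\C)$ is transitive on non-zero vectors and that $T_j(m_i)\ne0$. So for generic $g_j$ we have $M'_{21}(m_i)\ne0$ for all $i$. At the zeros of $\chi'$ the matrix $M'$ is then invertible and triangular. For a generic constant $s$, its two diagonal entries differ at each of these zeros. At such a point, a variation $\dot s$ changes $P_\tau$ modulo $\chi'$ by $(M'_{11}-M'_{22})\dot s$. These variations fill out $\C[z]/(\chi')$. Variations of $\vartheta$ supply all multiples of $\chi'$ of degree less than $k$. Hence $\tau\mapsto P_\tau$ is a submersion there.
\end{proof}

By (i), the $\tau$ with non-regular $P_\tau$ form a proper analytic subset of the ball. So by (ii), $P^{-1}(\hB^{\rm reg})$ is dense in $\hM$.

\subsection{Existence results}

\begin{proof}[Proof of Theorem \ref{thm:Main}.(i) and (ii)]
The map $P\colon\hM\to\hB$ is proper by Corollary \ref{cor:Proper}. Its image is closed and contains $\hB^{\rm reg}$ by Proposition \ref{prop:Jacobian}, so it is surjective.

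Let $U_j$ be nested open balls shrinking to a point $P\in\hB$. The preimage of $U_j\cap\hB^{\rm reg}$ is a torus bundle over a connected base, so it is connected. Its closure is compact and connected. By density, the fibre over $P$ is the intersection of these nested closures. Hence the fibre is connected. Restricting to $\B$, we see that $P\colon\M\to\B$ is a proper surjection with connected fibres. So $\M$ is connected.

Let $k=1$. Then $\hB\simeq\C$ and the regular fibres are single points. Fix $P$ and regular polynomials $P_j\to P$, and let $c_j$ be the monopole over $P_j$. For any $c$ over $P$, the function $\tau\mapsto P_\tau$ of Proposition \ref{prop:Deform} is non-constant, hence open. So $P_j=P_{\tau_j}$ for large $j$, with $\tau_j\to0$, and therefore $c_j\to c$. Limits are unique, so the fibre is a point. This proves (i).

By Theorem \ref{thm:Foscolo} there are finitely many reducible solutions. For $k\ge2$ the space $\M$ is infinite, since it maps onto $\B$. For $k=1$ its only point is reducible exactly when $q\in S$. This proves (ii).
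\end{proof}

\section{The $L^2$--metric}\label{sec:Metric}

In this last section we assume that there are no reducible solutions. Then $\M$ is a connected hyperk\"ahler manifold. We prove completeness, and then specialise to charge $2$.

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm:Main}.(iii)]
Consider the gauge invariant function
\[
\mathcal F(c)=\int_{\D_0\times\Sph^1}\lambda .
\]
Along a path with velocity $(a,\psi)$, the eigenvalue $\lambda$ changes at a rate at most $C|\psi|$. The domain has finite volume, so the Cauchy--Schwarz inequality shows that $\mathcal F$ is Lipschitz for the $L^2$--metric. Integrating \eqref{eq:Lower} gives $\m\le C(1+|\mathcal F|)$. By Proposition \ref{prop:P}, $P$ is bounded on bounded subsets of $\M$. Since $P$ is proper, closed bounded subsets are compact.
\end{proof}

\subsection{Finite energy}

The next proposition is a special case of a recent theorem of Ozuch \cite{Oz}, by which complete Ricci-flat $4$--manifolds with finite $b_2$ have curvature in $L^2$. Our situation allows a short direct argument, based on the transgression of Bott and Chern \cite{BC}.

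\begin{prop}\label{prop:Energy}
Let $Y$ be a connected complete non-compact hyperk\"ahler $4$--manifold. Suppose that, for one of its complex structures, there is a proper holomorphic function $u\colon Y\to\C$ with compact critical set. Then $\int_Y|\mathrm{Rm}|^2<\infty$.
\end{prop}

\begin{proof}
Scale $u$ so that its critical values lie in the open unit disc. On $\{|u|>1\}$ the function $f=\log|u|$ is positive and harmonic. Its flux through the level sets is constant, so
\begin{equation}\label{eq:Flux}
\int_{\{a<f<a'\}}|\nabla f|^2=\mathrm{const}\cdot(a'-a).
\end{equation}

We first show that $\nabla f$ is bounded, using three standard estimates for $\mathrm{Ric}\ge0$ \cite{SY}. Let $d$ be the distance from a base point, let $d(x)$ be large, and let $B=B(x,d(x)/4)$. The Cheng--Yau estimate gives $|\nabla f|\le Cf/d$, so $f$ and $|\nabla f|$ grow at most polynomially. Yau's linear volume growth and volume comparison give $\operatorname{Vol}B\ge d(x)/C$. The mean value inequality for the subharmonic function $|\nabla f|^2$, together with \eqref{eq:Flux}, gives
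\[
|\nabla f|^2(x)\le\frac{C\operatorname{osc}_Bf}{\operatorname{Vol}B}\le C\sup_B|\nabla f| .
\]
So $\Gamma(R)=\sup\{|\nabla f|:f\geq 0,\ d\le R\}$ satisfies $\Gamma(R)^2\le C\,\Gamma(2R)$ for large $R$. Iterating and using polynomial growth, we get $\Gamma\le C$.

For a compactly supported $\eta$, Bochner's formula gives $2\int\eta(f)|\nabla^2f|^2=\int\eta''(f)|\nabla f|^4$. With \eqref{eq:Flux} this shows that
\begin{equation}\label{eq:Hess}
\int_{\{j<f<j+1\}}|\nabla^2f|^2\le C\qquad\text{for all }j\geq 2.
\end{equation}

Let $Z$ be the holomorphic vector field on $\{f>0\}$ dual to $du/u$ under the holomorphic symplectic form. It has no zeros. Up to constant factors, $|Z|=|\nabla f|$ and $|\nabla Z|=|\nabla^2f|$. Let $\beta$ be the second fundamental form of the line bundle spanned by $Z$, and $\phi=\log|Z|^2$. This line bundle and the quotient have curvatures $\mathcal R_1=\db\partial\phi$ and $\mathcal R_2=-\mathcal R_1$, since $Y$ is Ricci-flat. The Gauss--Codazzi equations give, for the curvature $\mathcal R$ of $T^{1,0}Y$,
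\begin{align*}
\det\mathcal R&=\mathcal R_1\wedge\mathcal R_2+(\mathcal R_2-\mathcal R_1)\wedge\beta\wedge\beta^*+\db\beta\wedge\partial\beta^*\\
&=\partial\db\Theta,\qquad\Theta=\partial\phi\wedge\db\phi+\beta\wedge\beta^* .
\end{align*}
Note that $|\Theta|\le C|\nabla Z|^2/|Z|^2$. Also $\det\mathcal R$ is a constant multiple of the Euler form, hence of $|\mathrm{Rm}|^2\,d\mathrm{vol}$.

Let $\chi_j=\chi(f-j)$, where $\chi\geq 0$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. As $f$ is pluriharmonic, $|\partial\db\chi_j|\le C|\nabla f|^2$. Integrating by parts twice and using \eqref{eq:Hess},
\[
\int(\chi_j-\chi_2)|\mathrm{Rm}|^2\le C\Big|\int\partial\db(\chi_j-\chi_2)\wedge\Theta\Big|\le C
\]
uniformly in $j$. Now let $j\to\infty$.
\end{proof}

\subsection{Charge $2$}

Sun and Zhang \cite[Theorem 1.2]{SZ} proved that a non-flat gravitational instanton is ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$. The fundamental group of the end is virtually cyclic in the first two cases. In the other cases the cross-section of the end is a torus bundle over the circle. Its monodromy is unipotent for ALH and ALH$^*$. For ALG it has finite order, and it equals $-1$ exactly when the cone angle is $\pi$. For ALG$^*_\nu$ it is $-\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ up to conjugacy and inversion; see also \cite{CV}.

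\begin{proof}[Proof of Theorem \ref{thm:Main}.(iv)]
Write $P=\kappa'z^2+\kappa''z+u$. The first two coefficients are fixed and $\kappa'\ne0$, and $u\colon\M\to\C$ is proper. One of the complex structures of $\M$ acts by multiplication by $i$ on the variations of $\db$ and $D_t$. The derivative of $P(z)$ in the direction $(a,\psi)$ is
\[
\int_{\Sph^1}\tr\big(M(z,t)(a_t-i\psi)\big)\,dt .
\]
This is complex linear, so $u$ is holomorphic.

For large $|u|$ the polynomial is regular, and by Proposition \ref{prop:Jacobian} the fibre is homeomorphic to a torus. So $u$ is an elliptic fibration. It is relatively minimal, because the canonical bundle is trivial. By Kodaira's classification \cite[V.7]{BHPV}, a fibre homeomorphic to a torus is a multiple of a smooth elliptic curve. The multiplicity is the order of the normal bundle of that curve \cite[III.8]{BHPV}, and this bundle is trivial by adjunction. Hence $u$ has no critical points for large $|u|$. By part (iii) and Proposition \ref{prop:Energy}, $\M$ is a gravitational instanton.

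By Proposition \ref{prop:Jacobian}, the end of $\M$ is homeomorphic to the bundle of Jacobians of the quartics $w^2=P^2-4Q$ over a neighbourhood of $u=\infty$. These have Weierstrass form $\mathsf y^2=\mathsf x^3-27I\mathsf x-27J$, where $I$ and $J$ are the classical invariants of the quartic. They are polynomials in $u$. Substituting $z=\sqrt u\,\zeta$, we have as $u\to\infty$
\[
u^{-2}(P^2-4Q)\longrightarrow
\begin{cases}(\kappa'\zeta^2+1)^2&\text{if }n\le3,\\
(\kappa'\zeta^2+1)^2-4\zeta^4&\text{if }n=4.\end{cases}
\]
Thus $\deg I\le2$ and $\deg J\le3$.

If $n=4$, the limit has distinct roots because $\kappa'\ne\pm2$. So the discriminant has degree $6$ in $u$. If $n\le3$, both invariants of the limit are non-zero, so $\deg I=2$ and $\deg J=3$. The roots then solve $P=\pm2\sqrt Q$ and form two pairs near $\pm\sqrt{-u/\kappa'}$. The separation within each pair is comparable to $|u|^{n/4-1/2}$. So the discriminant is comparable to $|u|^4|u|^{n-2}$, and has degree $n+2$.

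At $u=\infty$, therefore, the Weierstrass coefficients and the discriminant vanish to orders $(2,3,10-n)$ if $n\le3$, and $(\ge2,\ge3,6)$ if $n=4$. The Kodaira type is $I^*_{4-n}$, and the monodromy is $-\left(\begin{smallmatrix}1&4-n\\0&1\end{smallmatrix}\right)$.

The fundamental group of the end of $\M$ is thus $\Z^2\rtimes\Z$ with this monodromy. It is not abelian. So $\M$ is not flat, since a complete flat hyperk\"ahler $4$--manifold is a quotient of $\R^4$ by translations. The group is not virtually cyclic and has first Betti number $1$. It therefore determines the subgroup $\Z^2$, and the monodromy up to conjugacy and inversion. Comparison with the list of Sun and Zhang completes the proof.
\end{proof}

\end{document}
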